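\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Switched predator--prey systems: an elementary proof]{An elementary proof that a randomly switched predator--prey system never converges to its equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a predator and a prey that follow one of two Lotka--Volterra systems, selected by a two-state Markov chain. Hening and Strickler proved that if the systems share their positive equilibrium and are not proportional, then the exit time from a neighbourhood of the equilibrium has an exponential moment, and both densities almost surely oscillate between $0$ and $\infty$. We give a short, self-contained proof.

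The key is a Lyapunov function of the form $v_i(\varphi)/r$ in polar coordinates. The pair $(v_0,v_1)$ solves a linear differential equation on the circle, and one integration by parts gives both its existence and its positivity. No ergodic theory, random matrix theory or stochastic persistence theory is used. The same function yields Hening and Strickler's results on linear systems and on density-dependent switching rates.
\end{abstract}
\maketitle

\section{Introduction and main results}

A fluctuating environment can change the fate of a community even when each environment, taken alone, keeps all species at bounded and positive densities. A basic example is the Lotka--Volterra predator--prey model. Its positive solutions are periodic when the coefficients are fixed, but random changes of the coefficients can produce oscillations of unbounded amplitude.

Let $E=\{0,1\}$, and let $(I_t)_{t\ge0}$ be a Markov chain on $E$ that leaves state $i$ at rate $k_i>0$. The prey and predator densities $X_t=(x_t,y_t)\in\RR^2_{++}:=(0,\infty)^2$ solve
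\begin{equation}\label{e:LV}
\frac{dX_t}{dt}=F^{I_t}(X_t),\qquad
F^i(x,y)=\begin{pmatrix}x(a_i-b_iy)\\ y(-c_i+d_ix)\end{pmatrix},
\end{equation}
where $a_i,b_i,c_i,d_i>0$. The pair $(X,I)$ is a piecewise deterministic Markov process \cite{Dav84}. We write $\PP_{z,i}$ and $\EE_{z,i}$ for probability and expectation when the initial state is $(z,i)$.

Our standing assumptions on \eqref{e:LV} are that $F^0$ and $F^1$ have the same positive zero $(p,q)=(c_i/d_i,a_i/b_i)$ and that they are not proportional. Given the first condition, the second says that $a_0/c_0\ne a_1/c_1$.

Takeuchi, Du, Hieu and Sato \cite[Theorem 4.5]{T06} showed that, almost surely, either $X_t\to(p,q)$ or both densities oscillate between $0$ and $\infty$. They conjectured that the first alternative does not occur. Hening and Strickler \cite{HS} confirmed this with the following theorem, in which
\[
\tau^\eps=\inf\{t\ge0:\|X_t-(p,q)\|\ge\eps\}.
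\]

\begin{theorem}[Hening and Strickler]\label{t:main}
There are $\eps>0$, $\eta>1$, $\theta>0$ and $C>0$ such that, for every $z\in\RR^2_{++}\setminus\{(p,q)\}$ and $i\in E$,
\begin{equation}\label{e:exit}
\EE_{z,i}\big(\eta^{\tau^\eps}\big)\le C\big(1+\|z-(p,q)\|^{-\theta}\big),
\end{equation}
and, $\PP_{z,i}$-almost surely,
\begin{equation}\label{e:osc}
\limsup_{t\to\infty}x_t=\limsup_{t\to\infty}y_t=\infty,\qquad
\liminf_{t\to\infty}x_t=\liminf_{t\to\infty}y_t=0.
\end{equation}
\end{theorem}

The proof in \cite{HS} has three stages. First, the growth rate of the linearized system is shown to be positive, using unique ergodicity of the angular process, the multiplicative ergodic theorem and a criterion of Bougerol \cite{B88}. Next, a persistence theorem of Bena\"im and Strickler \cite{BS} turns this into \eqref{e:exit}. Finally, the dichotomy of \cite{T06} gives \eqref{e:osc}.

We prove Theorem \ref{t:main}, with the explicit value $\theta=1$, using none of these results. We do not pass through the growth rate at all. Instead we construct a Lyapunov function directly, and \eqref{e:exit} follows from Dynkin's formula.

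\subsection{Linear switched systems}
The Lyapunov function is built for the linear equation
\begin{equation}\label{e:lin}
\frac{dY_t}{dt}=A_{I_t}Y_t,\qquad
A_i=\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_i&-\alpha_i\end{pmatrix},\qquad
\alpha_i^2+\beta_i\gamma_i<0.
\end{equation}
The matrices allowed here are exactly the real ones with zero trace and positive determinant. As a by-product we recover the second result of \cite{HS}.

\begin{theorem}\label{t:growth}
If the matrices $A_0,A_1$ in \eqref{e:lin} are not proportional, there is $\lambda>0$ such that, for every initial state with $Y_0\neq0$, almost surely
\[
\lim_{t\to\infty}\frac1t\log\|Y_t\|=\lambda .
\]
\end{theorem}

\subsection{Generalization to density-dependent switching rates}
The estimate \eqref{e:exit} is local, and it costs nothing to prove it in the following setting. Let $F^0,F^1$ be any $C^1$ vector fields on $\RR^2$ that vanish at $0$, and let $k_0(\cdot),k_1(\cdot)$ be continuous positive functions. Let $(U,J)$ be the process in which $dU_t/dt=F^{J_t}(U_t)$ and $J$ leaves state $i$ at rate $k_i(U_t)$, run until its possible explosion. Its generator is
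\begin{equation}\label{e:gen}
\cL g(z,i)=\langle F^i(z),\nabla g(z,i)\rangle+k_i(z)\big(g(z,1-i)-g(z,i)\big).
\end{equation}
Put $\tau_U^\eps=\inf\{t\ge0:\|U_t\|\ge\eps\}$. The next theorem appears in \cite{HS} for $C^2$ fields and with an unspecified exponent in place of $-1$.

\begin{theorem}\label{t:gen}
Suppose that $DF^0(0)$ and $DF^1(0)$ have zero trace and positive determinant, and are not proportional. Then there are $\eps>0$, $\eta>1$ and $C>0$ such that, for all $z\ne0$ and $i\in E$,
\[
\EE_{z,i}\big(\eta^{\tau_U^\eps}\big)\le C\big(1+\|z\|^{-1}\big)
\qquad\text{and}\qquad \PP_{z,i}(U_t\to0)=0 .
\]
\end{theorem}

Section \ref{s:lin} constructs the Lyapunov function and proves Theorem \ref{t:growth}. Section \ref{s:main} proves Theorems \ref{t:gen} and \ref{t:main}. Section \ref{s:future} mentions a question that our argument leaves unanswered.

\section{A result on linear switched systems}\label{s:lin}

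Let $L$ be the generator of $(Y,I)$, that is, the operator \eqref{e:gen} with $F^i(z)=A_iz$ and constant rates $k_i$. The main result of this section is the following.

\begin{theorem}\label{t:V}
If the matrices $A_0,A_1$ in \eqref{e:lin} are not proportional, there is a function $V:(\RR^2\setminus\{0\})\times E\to(0,\infty)$, of class $C^1$ and positively homogeneous of degree $-1$ in its first variable, such that
\[
LV(z,i)=-\frac1{\|z\|}.
\]
\end{theorem}

The ideas behind the proof have classical sources. Polar coordinates for linear stochastic systems go back to Khasminskii \cite{K67}. Homogeneous Lyapunov functions arise in the theory of moment Lyapunov exponents \cite{AKO, BaS}, where they are obtained as principal eigenfunctions. The degree $-1$ is the one for which $SL_2(\RR)$ preserves the $L^2$ norm on the unit circle, and unitary actions underlie the positivity theorems of Furstenberg \cite{F63} and Virtser \cite{V79} for random matrix products. For the Lyapunov exponent of oscillators with Markov coefficients see also \cite{L89, FL90}. Our observation is that, for \eqref{e:lin}, the infinitesimal form of unitarity gives a maximum principle, which produces $V$ with no spectral or ergodic theory.

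Write $z=re$ with $r>0$ and $e=(\cos\varphi,\sin\varphi)$. The angular velocity of the flow of $A_i$ is
\[
\omega_i(\varphi)=\det(e,A_ie)=\gamma_i\cos^2\varphi-2\alpha_i\cos\varphi\sin\varphi-\beta_i\sin^2\varphi .
\]
It never vanishes, because $\alpha_i^2+\beta_i\gamma_i<0$. The functions $\omega_0,\omega_1$ are proportional only if $A_0,A_1$ are. Differentiating gives $\omega_i'=-2\langle A_ie,e\rangle$, so the equation $\dot z=A_iz$ reads
\begin{equation}\label{e:polar}
\dot\varphi=\omega_i(\varphi),\qquad \dot r=-\tfrac12\,\omega_i'(\varphi)\,r .
\end{equation}
Let $v=(v_0,v_1)$ be a pair of $2\pi$-periodic $C^1$ functions and set $V(z,i)=v_i(\varphi)/r$. By \eqref{e:polar},
\begin{equation}\label{e:T}
LV(z,i)=\frac{(Tv)_i(\varphi)}{r},\qquad\text{where}\quad
(Tv)_i=\omega_iv_i'+\tfrac12\,\omega_i'v_i+k_i(v_{1-i}-v_i).
\end{equation}
We therefore need a positive periodic solution of $Tv=-1$. Equations and inequalities for pairs are understood componentwise.

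\subsection{A maximum principle on the circle}
We use the standard device of testing against the positive part $s^+=\max(s,0)$.

\begin{lemma}\label{l:max}
Suppose that $A_0,A_1$ are not proportional. If $v$ is $2\pi$-periodic and $C^1$, and $Tv\ge0$, then $v\le0$.
\end{lemma}

\begin{proof}
The function $(v_i^+)^2$ is $C^1$, with derivative $2v_i^+v_i'$. Hence
\begin{equation}\label{e:key}
0\le v_i^+\,(Tv)_i=\tfrac12\big(\omega_i\,(v_i^+)^2\big)'+k_i\,v_i^+(v_{1-i}-v_i).
\end{equation}
Divide by $k_i$, sum over $i$ and integrate over a period:
\[
0\le\sum_{i\in E}\frac1{k_i}\int_0^{2\pi}v_i^+\,(Tv)_i\,d\varphi
=-\int_0^{2\pi}(v_0-v_1)(v_0^+-v_1^+)\,d\varphi\le0 .
\]
All the integrands are continuous and nonnegative, so they vanish identically. Thus $v_0^+=v_1^+=:u$, and \eqref{e:key} reduces to $(\omega_iu^2)'=0$. So $\omega_0u^2$ and $\omega_1u^2$ are constant. If $u\not\equiv0$, both constants are nonzero, and $\omega_0,\omega_1$ are proportional. This is excluded, so $u\equiv0$.
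\end{proof}

\subsection{Proof of Theorem \ref{t:V}}
Since the $\omega_i$ do not vanish, $Tv=-1$ is a linear differential system with continuous $2\pi$-periodic coefficients. Its solutions define an affine map $v(0)\mapsto v(2\pi)-v(0)$ of $\RR^2$. The kernel of the linear part consists of the initial values of periodic solutions of $Tv=0$. This kernel is trivial, by Lemma \ref{l:max} applied to $v$ and $-v$. The affine map therefore has a zero, which gives a periodic solution of $Tv=-1$.

Lemma \ref{l:max} applied to $-v$ shows that $v\ge0$. At a zero of $v_i$ we would then have $v_i'=0$ and $(Tv)_i=k_iv_{1-i}\ge0$, which is false. So $v>0$, and by \eqref{e:T} the function $V(z,i)=v_i(\varphi)/r$ has the required properties. \qed

\medskip
With $m>0$ and $M$ the minimum and maximum of $v_i(\varphi)$ over $(\varphi,i)$, we have
\begin{equation}\label{e:bounds}
\frac m{\|z\|}\le V(z,i)\le\frac M{\|z\|}.
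\end{equation}

We shall use Dynkin's formula \cite{Dav84} in the following form. Let $g(t,z,i)$ be $C^1$ in $(t,z)$ for $z\ne0$, and let $\sigma$ be a stopping time, possibly infinite. Suppose that on each bounded time interval $U_{t\wedge\sigma}$ stays in a deterministic compact subset of $\RR^2\setminus\{0\}$. Then
\[
g(t\wedge\sigma,U_{t\wedge\sigma},J_{t\wedge\sigma})-\int_0^{t\wedge\sigma}(\partial_s+\cL)g(s,U_s,J_s)\,ds
\]
is a martingale. For the linear process we may take $\sigma=\infty$, since $\dot r/r$ is bounded.

\subsection{Proof of Theorem \ref{t:growth}}
This subsection is not needed for Theorems \ref{t:main} and \ref{t:gen}. The existence of the limit comes from the usual Poisson equation: we look for a constant $\lambda$ and a $2\pi$-periodic pair $w$ such that
\begin{equation}\label{e:poisson}
\omega_iw_i'+k_i(w_{1-i}-w_i)=\lambda+\tfrac12\,\omega_i',\qquad i\in E .
\end{equation}
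The solutions of \eqref{e:poisson} define an affine map $(w(0),\lambda)\mapsto w(2\pi)-w(0)$ from $\RR^3$ to $\RR^2$. The kernel of its linear part corresponds to periodic solutions of \eqref{e:poisson} with the term $\frac12\omega_i'$ deleted. For such a solution, evaluation at a maximum and at a minimum of $(\varphi,i)\mapsto w_i(\varphi)$ gives $\lambda\le0\le\lambda$. Then $w_0=w_1$ at the maximum, so $w$ is constant by uniqueness for the initial value problem. The kernel is thus a line, the map is onto, and the required $w$ and $\lambda$ exist.

By \eqref{e:polar} and \eqref{e:poisson}, the function $W(z,i)=\log r+w_i(\varphi)$ satisfies $LW=\lambda$. So $W(Y_t,I_t)-\lambda t$ is a martingale. Its increments over intervals of length at most $1$ are uniformly bounded, so it is almost surely $o(t)$ by the strong law of large numbers for martingales. As $w$ is bounded, $t^{-1}\log\|Y_t\|\to\lambda$.

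Finally, $LV\le-V/M$, so $e^{t/M}V(Y_t,I_t)$ is a positive supermartingale and has almost surely bounded paths. By \eqref{e:bounds}, this forces $\lambda\ge1/M>0$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We begin with the local statement.

\begin{proof}[Proof of Theorem \ref{t:gen}]
Take $V$ from Theorem \ref{t:V}, for the matrices $A_i=DF^i(0)$ and the rates $k_i(0)$. By homogeneity, $\nabla V=O(\|z\|^{-2})$. As $z\to0$ we have $F^i(z)-A_iz=o(\|z\|)$ and $k_i(z)-k_i(0)=o(1)$, so $\cL V=LV+o(\|z\|^{-1})$. Hence there is $\eps>0$ such that, with $c=1/(2M)$,
\[
\cL V(z,i)\le-\frac1{2\|z\|}\le-cV(z,i)\qquad\text{for }0<\|z\|\le\eps .
\]
Write $\tau=\tau_U^\eps$. If $\|z\|\ge\eps$ then $\tau=0$, so let $0<\|z\|<\eps$. For $t\le\tau$ we have $\|z\|e^{-Kt}\le\|U_t\|\le\eps$, where $K$ is a Lipschitz constant of both fields on the ball of radius $\eps$. Dynkin's formula for $e^{ct}V$ and \eqref{e:bounds} give
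\[
\frac m\eps\,\EE_{z,i}\big(e^{c(t\wedge\tau)}\big)
\le\EE_{z,i}\big(e^{c(t\wedge\tau)}V(U_{t\wedge\tau},J_{t\wedge\tau})\big)
\le V(z,i)\le\frac M{\|z\|}.
\]
Letting $t\to\infty$ proves the estimate, with $\eta=e^c$ and $C=\max(1,M\eps/m)$.

In particular, $\tau$ is almost surely finite from every nonzero starting point. Since $U$ never hits $0$, the Markov property shows that the event $\{\|U_t\|<\eps\text{ for all }t\ge n\}$ is null for each integer $n$. These events cover $\{U_t\to0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For the fields \eqref{e:LV}, the matrices
\[
DF^i(p,q)=\begin{pmatrix}0&-a_i\,p/q\\ c_i\,q/p&0\end{pmatrix}
\]
have zero trace and positive determinant. They are not proportional, as $a_0/c_0\ne a_1/c_1$. Theorem \ref{t:gen}, with the origin moved to $(p,q)$, gives \eqref{e:exit} with $\theta=1$ and rules out convergence to $(p,q)$.

At this point \eqref{e:osc} follows from the dichotomy of \cite{T06}. To keep the proof self-contained, we derive it directly from the classical first integrals.

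Measuring the densities in units of $p$ and $q$, we may assume that $p=q=1$. Then
\begin{equation}\label{e:log}
\frac d{dt}\log x_t=a_{I_t}(1-y_t),\qquad \frac d{dt}\log y_t=c_{I_t}(x_t-1).
\end{equation}
Put $\rho_j=a_j/c_j$, and label the states so that $\kappa=\rho_1/\rho_0>1$. Let
\[
H_j(x,y)=f(x)+\rho_jf(y),\qquad f(s)=s-1-\log s .
\]
These functions vanish only at $(1,1)$, have compact sublevel sets in $\RR^2_{++}$, and satisfy
\begin{equation}\label{e:H}
0\le H_0\le H_1\le\kappa H_0,\qquad
\frac d{dt}H_j(X_t)=c_{I_t}(\rho_j-\rho_{I_t})(x_t-1)(y_t-1).
\end{equation}
In particular, $H_j$ is conserved in environment $j$.

\smallskip
\emph{Step 1: it suffices to show that $H_0(X_t)$ is unbounded.}
The four horizontal and vertical half-lines issuing from $(1,1)$ cut $\RR^2_{++}$ into quadrants. By \eqref{e:log}, both fields cross these half-lines counterclockwise. Inside a quadrant one coordinate moves away from $1$, so the logarithm of the other moves towards $0$ at a speed bounded below. Thus, whatever the switching, the path always reaches the next half-line in finite time.

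By \eqref{e:H}, one of $H_0,H_1$ is nondecreasing during the passage through a quadrant, so $H_0$ loses at most a factor $\kappa$. After any time $t$, the path therefore meets each of the four half-lines at a point where $H_0\ge\kappa^{-4}H_0(X_t)$. If $H_0(X_t)$ is unbounded, the four half-lines give the four assertions of \eqref{e:osc}.

\smallskip
\emph{Step 2: every level can be exceeded.}
Fix $R>0$, and set
\[
B=\Big\{\sup_{t\ge0}H_0(X_t)>R\Big\},\qquad h(z,i)=\PP_{z,i}(B).
\]
Start from $z\ne(1,1)$, and consider the following deterministic rule: leave environment $0$ when the path next meets the line $x=1$, and leave environment $1$ when it next meets the line $y=1$. Consecutive switching points $(x,1)$, $(1,y)$, $(\tilde x,1)$ satisfy $f(x)=\rho_0f(y)$ and $f(\tilde x)=\rho_1f(y)=\kappa f(x)$. So $H_0$ exceeds $R$ after a finite number $n$ of switches. This remains true if the $n$ holding times are slightly perturbed. The first $n$ holding times of $I$ have a positive joint density on $(0,\infty)^n$, so $h(z,i)>0$.

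\smallskip
\emph{Step 3: every level is almost surely exceeded.}
For a fixed path of $I$, the set of starting points $z$ for which $B$ occurs is open. By Fatou's lemma, $h$ is lower semicontinuous. It is therefore bounded below by some $\delta\in(0,1]$ on the compact set $\{H_0\le R,\ \|z-(1,1)\|\ge\eps\}\times E$, and it equals $1$ where $H_0>R$. Since $\tau^\eps<\infty$ almost surely, the strong Markov property gives $h(z,i)\ge\delta$ for all $z\ne(1,1)$ and $i\in E$.

Let $(\mathcal F_t)$ be the natural filtration. By L\'evy's zero--one law, almost surely,
\[
\mathbf 1_B=\lim_{n\to\infty}\PP_{z,i}(B\mid\mathcal F_n)\ge\liminf_{n\to\infty}h(X_n,I_n)\ge\delta .
\]
So $\PP_{z,i}(B)=1$ for every $R$, and Step 1 completes the proof.
\end{proof}

\section{Future research}\label{s:future}

Hening and Strickler \cite[Conjecture 4.1]{HS} also conjectured that $X$ is transient, which amounts to $H_0(X_t)\to\infty$ almost surely. This is stronger than Theorem \ref{t:main}, and we do not prove it. In the coordinates $(\log x,\log y)$ both Lotka--Volterra flows preserve area, which is the property behind \eqref{e:key}. It would be interesting to find a version of Lemma \ref{l:max} for these nonlinear flows that produces a Lyapunov function near infinity.

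\begin{thebibliography}{99}

\bibitem{AKO} L. Arnold, W. Kliemann and E. Oeljeklaus, \emph{Lyapunov exponents of linear stochastic systems}, in Lyapunov Exponents, Lecture Notes in Math. 1186, Springer, 1986, 85--125.

\bibitem{BaS} P. H. Baxendale and D. W. Stroock, \emph{Large deviations and stochastic flows of diffeomorphisms}, Probab. Theory Related Fields 80 (1988), 169--215.

\bibitem{BS} M. Bena\"im and E. Strickler, \emph{Random switching between vector fields having a common zero}, Ann. Appl. Probab. 29 (2019), 326--375; arXiv:1702.03089.

\bibitem{B88} P. Bougerol, \emph{Comparaison des exposants de Lyapounov des processus markoviens multiplicatifs}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 439--489.

\bibitem{Dav84} M. H. A. Davis, \emph{Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models}, J. Roy. Statist. Soc. Ser. B 46 (1984), 353--388.

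\bibitem{FL90} X. Feng and K. A. Loparo, \emph{Almost sure instability of the random harmonic oscillator}, SIAM J. Appl. Math. 50 (1990), 744--759.

\bibitem{F63} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{HS} A. Hening and E. Strickler, \emph{On a predator--prey system with random switching that never converges to its equilibrium}, SIAM J. Math. Anal. 51 (2019), 3625--3640; arXiv:1710.01220.

\bibitem{K67} R. Z. Khasminskii, \emph{Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems}, Theory Probab. Appl. 12 (1967), 144--147.

\bibitem{L89} A. Leizarowitz, \emph{On the Lyapunov exponent of a harmonic oscillator driven by a finite-state Markov process}, SIAM J. Appl. Math. 49 (1989), 404--419.

\bibitem{T06} Y. Takeuchi, N. H. Du, N. T. Hieu and K. Sato, \emph{Evolution of predator--prey systems described by a Lotka--Volterra equation under random environment}, J. Math. Anal. Appl. 323 (2006), 938--957.

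\bibitem{V79} A. D. Virtser, \emph{On products of random matrices and operators}, Theory Probab. Appl. 24 (1979), 367--377.

\end{thebibliography}
\end{document}
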